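\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Pc}{\mathcal{P}}
\newcommand{\tPc}{\widetilde{\mathcal{P}}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\tQc}{\widetilde{\mathcal{Q}}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\com}{\operatorname{Com}}

\title[PBW bases and compatible shellings]{A basic-set operad has a Poincar\'e--Birkhoff--Witt basis if and only if its partition posets are compatibly shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellier-Mill\`es, Delcroix-Oger and Hoffbeck asked whether Poincar\'e--Birkhoff--Witt bases of a basic-set operad correspond to suitably compatible shellings of its partition posets. We prove that they do: the operad has a PBW basis on its generators if and only if the posets have shellings which are compatible up to the exchange of levels. The shellings need not be lexicographic. Two counter-examples show that compatibility with all isomorphisms of intervals, the condition used by these authors, is neither necessary nor sufficient.
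\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Decorating the blocks of set partitions with the operations of a basic-set operad produces a family of posets \cite{MY,Val}. The operad $\com$ gives back the partition lattices. Vallette \cite{Val} proved that the operad is Koszul exactly when the maximal intervals of these posets are Cohen--Macaulay.

Each of these properties has a standard combinatorial certificate: a Poincar\'e--Birkhoff--Witt (PBW) basis for the operad \cite{Hof,DK}, and a shelling for a poset \cite{Bj,BW}. Bellier-Mill\`es, Delcroix-Oger and Hoffbeck \cite{BDH} began the comparison of the two. Their Theorem 3.9 states that a quadratic basic-set operad has a PBW basis if its posets have CL-labellings compatible with all isomorphisms of intervals. It was applied in \cite{GHQ} to weighted and pointed partitions. They show that the converse fails, and they ask whether plain shellability, with some compatibility hypothesis, corresponds to the PBW property.

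Our main result, Theorem \ref{main}, answers this question by an equivalence. A maximal chain is a tree monomial whose vertices have been put on distinct levels. We call an interval connected when it describes a single operation rather than several independent ones. \emph{A basic-set operad has a PBW basis if and only if its maximal intervals have shellings in which the chains of each monomial are consecutive and the descents in connected intervals of length two are invariant under isomorphism.} A weaker condition, compatibility up to exchange, is also equivalent. No labelling is required, and the operad is not assumed to be quadratic. In particular, the partition posets of every PBW basic-set operad are shellable.

We do not use \cite[Theorem 3.9]{BDH}, because the inequality on which its proof rests already fails for $\com$ (Section \ref{sec:com}). We show instead how much of it holds. Its hypothesis, even weakened to arbitrary shellings, always yields a monomial basis defined by quadratic conditions (Proposition \ref{basis}). It yields a PBW basis for associative algebras and whenever the basis consists of left combs (Corollary \ref{left}). The version for CL-labellings of the dual posets holds for all operads, with much less compatibility (Corollary \ref{dual}). In general, however, the hypothesis does not yield a PBW basis on the given generators (Theorem \ref{counter}). Our counter-example has unary and binary generators. We do not decide whether the statement of \cite{BDH} holds for all operads without unary generators, or when linear changes of generators are allowed.

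For algebras, the passage from quadratic Gr\"obner bases to shellings is due to Peeva, Reiner and Sturmfels \cite{PRS}, who treat affine monoids. Quinn \cite{Qu} has a parallel result for incidence algebras. In both settings a monomial is a single chain. The new difficulty for operads is to order the many chains of one tree. We do this with a labelling of the tree in the spirit of Stanley's $(P,\omega)$-partitions \cite{St}.

\subsection*{Outline of the paper}
Section 1 expresses PBW bases in terms of rewriting. Section 2 describes the posets and the compatibility conditions. Section 3 proves the main theorem and its corollaries. Section 4 examines the hypothesis of \cite{BDH} and contains the two counter-examples.

\subsection*{Notation}
The ground ring is $\mathbb Z$ or a field. Throughout, $\tPc$ is a weight-graded symmetric operad in sets, with only the identity in weight $0$. It is generated by the finite set $E$ of its elements of weight $1$, all of positive arity. Its linearisation is $\Pc$. All PBW bases are built on the basis $E$ of the space of generators, as are those constructed and discussed in \cite[Sections 3 and 4]{BDH}.

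\section{Operads and rewriting}

\subsection{Monomials}
A \emph{monomial} is an element of the free set operad $\Tc(E)$. We draw it as a shuffle tree: the vertices carry elements of $E$, and the inputs of each vertex are ordered by their least leaves. Its \emph{value} is its image in $\tPc$. Only finitely many monomials have a given value.

An \emph{edge} is always an internal edge. It joins a \emph{child} to its \emph{parent}, which is closer to the root. An edge $\varepsilon$ of $T$ determines a quadratic monomial $T|_\varepsilon$: keep its two ends, and number their remaining inputs in the order of their least leaves.

\begin{defi}
A \emph{choice} is a set $N$ of quadratic monomials containing exactly one monomial of each value of weight $2$. An edge $\varepsilon$ of $T$ is \emph{normal} if $T|_\varepsilon\in N$. A monomial, or a forest of monomials, is \emph{normal} if all its edges are. We write $T\to T'$ if $T'$ results from replacing some $T|_\varepsilon\notin N$ by the element of $N$ of the same value.
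\end{defi}

\subsection{PBW bases}
We use the definition of \cite{Hof}, in the partially ordered form of \cite[Definition 1.4]{BDH}.

\begin{defi}\label{pbw}
A \emph{PBW basis} is a set $\Bc$ of monomials which contains the identity and $E$, represents a basis of $\Pc$, and satisfies the following conditions for some partial order on monomials preserved by shuffle compositions.
\begin{enumerate}
\item A shuffle composite of two elements of $\Bc$ either lies in $\Bc$ or is equal in $\Pc$ to a combination of smaller elements of $\Bc$.
\item A monomial $T$ lies in $\Bc$ if and only if every $T|_\varepsilon$ does.
\end{enumerate}
\end{defi}

In \cite{BDH} the generators are also ordered by arity. This plays no role, since the conditions only compare monomials of equal arity. The next lemma is the usual translation into rewriting (compare \cite{MR}).

\begin{lem}\label{rew}
The PBW bases of $\Pc$ are exactly the sets of normal monomials of the choices $N$ such that $\to$ has no cycle and no two normal monomials have the same value.
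\end{lem}

\begin{proof}
A PBW basis $\Bc$ contains exactly one monomial of each value, so its quadratic part $N$ is a choice. By (2), $\Bc$ is the set of normal monomials. By (1), a quadratic monomial outside $N$ is larger than its representative in $N$. Compositions preserve the order, so $T\to T'$ implies $T'<T$, and there is no cycle.

Conversely, let $N$ be as stated. Every monomial can be rewritten into a normal one, so there is exactly one normal monomial of each value. Put $T'\le T$ when $T$ can be rewritten into $T'$ in zero or more steps. This is a partial order. Shuffle compositions preserve it, because they do not alter the monomials $T|_\varepsilon$. Conditions (1) and (2) follow.
\end{proof}

\section{Posets}

\subsection{Shellings}\label{sec:shell}
Fix a total order on the maximal chains of a finite bounded pure poset. An index $i$ is a \emph{descent} of $\gamma=(\pi_0\prec\dots\prec\pi_d)$ if some earlier maximal chain differs from $\gamma$ only at $\pi_i$. The order is a \emph{shelling} if every $\gamma$ is the first maximal chain containing all the $\pi_i$ for which $i$ is a descent of $\gamma$. This is a rewording of the usual definition. It has the following immediate consequence.
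\begin{itemize}
\item[(S)] Fix $\pi\le\pi'$, and saturated chains from $\hat0$ to $\pi$ and from $\pi'$ to $\hat1$. Among the maximal chains containing both, the first is the only one with no descent strictly between $\pi$ and $\pi'$.
\end{itemize}

A \emph{CL-labelling} gives each covering relation $\pi\prec\pi'$ a label in some poset. The label may depend on a \emph{root}, that is, a saturated chain from $\hat 0$ to $\pi$. Every rooted interval must have a unique maximal chain with strictly increasing labels, and this chain must precede the others lexicographically. An \emph{EL-labelling} is a CL-labelling which does not depend on roots. Every total order extending the lexicographic order of a CL-labelling is a shelling, whose descents are the positions where the labels do not increase \cite{BW,BW2}.

\subsection{Partition posets and levelled forests}
From now on $\tPc$ is \emph{basic-set}: the maps $\nu\mapsto\nu(\nu_1,\dots,\nu_r)$ are injective. A $\tPc$-partition of $\{1,\dots,n\}$ is a set partition with an element of $\tPc(I)$ on each block $I$. We have $\pi\le\pi'$ if each block of $\pi'$ is obtained by applying an operation to some blocks of $\pi$. These operations are unique because $\tPc$ is basic-set. They form a $\tPc$-partition $\pi'/\pi$ of the set of minima of the blocks of $\pi$. The interval $[\pi,\pi']$ is \emph{connected} if exactly one of them is not the identity.

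For $\nu\in\tPc(n)$, let $\Pi_\nu$ be the interval between the partition into identities and the one-block partition $\nu$. These are the maximal intervals of the posets $\Pi^{(d)}_{\tPc}$ of \cite{BDH}.

A covering relation is described by a unique \emph{step} $(g;m_1<\dots<m_r)$, which applies $g\in E(r)$ to the blocks with minima $m_1,\dots,m_r$. We call the $m_j$ its \emph{indices}. A vertex of a monomial likewise determines a step, whose indices are the least leaves of its inputs. A \emph{levelling} of a forest of monomials is a list of its vertices in which children come before their parents. Reading off the steps identifies the maximal chains of $[\pi,\pi']$ with the levelled forests of value $\pi'/\pi$ (see \cite{Val} and \cite[Section 2.2]{BDH}).

Two consecutive steps either are a child and its parent, or are \emph{disjoint}, meaning that they have no common index. In the first case they span a connected interval. In the second they span an interval with two maximal chains, and we can \emph{exchange} them. Any two levellings of a forest are related by exchanges. Each edge joins consecutive steps in some levelling, since a child can be moved to the position just before its parent.

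The \emph{type} of a saturated chain is its sequence of steps, up to an increasing relabelling of the indices. An \emph{isomorphism of intervals}, in the sense of \cite{BDH}, is a poset isomorphism which acts on all steps by one increasing relabelling. Two saturated chains have the same type exactly when an isomorphism of the intervals they span maps one to the other.

\subsection{Compatible shellings}
A \emph{family of shellings} consists of a shelling of each $\Pi_\nu$. It determines a choice $N$, formed by the first chains of the $\Pi_\nu$ with $\nu$ of weight $2$. Of two monomials of value $\nu$, we say that $T'$ \emph{appears before} $T$ if the first levelling of $T'$ precedes the first levelling of $T$.

\begin{defi}\label{compat}
A family of shellings is
\begin{itemize}
\item \emph{locally compatible} if, for connected $[\pi_{i-1},\pi_{i+1}]$, whether $i$ is a descent depends only on the type of $\pi_{i-1}\prec\pi_i\prec\pi_{i+1}$;
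\item \emph{fully compatible} if the same holds for all intervals $[\pi_{i-1},\pi_{i+1}]$;
\item \emph{compatible up to exchange} if $T'$ appears before $T$ whenever $T\to T'$;
\item \emph{grouped} if the levellings of each monomial are consecutive.
\end{itemize}
\end{defi}

In a locally compatible family, an edge between consecutive steps gives a descent exactly when it is not normal. Thus, in a connected interval of length two, passing to the chain given by $N$ leads to an earlier maximal chain. Compatibility up to exchange asks the same of exchange classes of chains. In particular, a grouped and locally compatible family is compatible up to exchange.

CL-labellings compatible with isomorphisms in the sense of \cite{BDH} give a fully compatible family, because isomorphisms then preserve increasing and non-increasing chains.

\section{Main theorem}

\subsection{From PBW bases to shellings}
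Given a choice $N$, we define a total order $<_T$ on the vertices of a monomial $T$ recursively. First come the subtrees joined to the root by a normal edge, then the root, then the other subtrees. Within each of the two groups, the subtrees follow the order of the inputs.

\begin{lem}\label{inorder}
If $u$ is a child of $v$, then $u<_Tv$ if and only if the edge between them is normal. For every connected set of vertices, forming a monomial $S$, the order $<_T$ restricts to $<_S$.
\end{lem}

\begin{proof}
The comparison of two vertices is decided at their nearest common ancestor. It depends only on the order of the inputs leading to them and on the normality of the corresponding edges. Both claims follow.
\end{proof}

\begin{prop}\label{construct}
Let $N$ be the choice of a PBW basis and let $\nu\in\tPc$. Order the monomials of value $\nu$ totally, so that $T'$ precedes $T$ whenever $T\to T'$. Order the maximal chains of $\Pi_\nu$ first by their monomial $T$, and then lexicographically with respect to $<_T$. This is a shelling, and the descents of a levelling $(v_1,\dots,v_d)$ of $T$ are the indices $i$ with $v_i>_Tv_{i+1}$.
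\end{prop}

\begin{proof}
The order on monomials exists by Lemma \ref{rew}. Let $\gamma=(\pi_0\prec\dots\prec\pi_d)$ be the chain of the levelling, and put $D=\{i: v_i>_Tv_{i+1}\}$.

Let $i\in D$. If $v_i$ and $v_{i+1}$ are disjoint, exchanging them gives an earlier levelling of $T$. Otherwise they are joined by an edge, which is not normal by Lemma \ref{inorder}, and rewriting it gives a levelling of an earlier monomial. In both cases only $\pi_i$ changes, so $i$ is a descent.

We now show that $\gamma$ precedes every other maximal chain $\gamma'$ containing the $\pi_i$ with $i\in D$. Let $T'$ be the monomial of $\gamma'$. Cut both chains at these elements. We obtain levellings of forests $F_1,\dots,F_s$ and $F'_1,\dots,F'_s$, where $F_j$ and $F'_j$ have the same value. Each piece of $\gamma$ is increasing for $<_T$. So every edge of $F_j$ goes from a smaller child to a larger parent, whether or not they are consecutive, and $F_j$ is normal by Lemma \ref{inorder}. By Lemma \ref{rew}, $F'_j$ can be rewritten into $F_j$.

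If $F'_j\ne F_j$ for some $j$, a non-empty sequence of rewritings leads from $T'$ to $T$, so $\gamma$ precedes $\gamma'$. Otherwise $T'=T$, and $\gamma'$ is obtained from $\gamma$ by permuting vertices within the pieces. The pieces of $\gamma$ are increasing, so again $\gamma$ precedes $\gamma'$.

It follows that $\gamma$ has no descent outside $D$, and that the order is a shelling.
\end{proof}

\subsection{From shellings to PBW bases}

\begin{lem}\label{unique}
If a family of shellings is locally compatible, or compatible up to exchange, then no two normal monomials have the same value.
\end{lem}

\begin{proof}
Let $T$ be normal, of value $\nu$, and let $\gamma$ be its first levelling. Suppose that an earlier chain $\gamma'$ differs from $\gamma$ only at $\pi_i$. Its monomial $T'$ is not $T$. Hence $[\pi_{i-1},\pi_{i+1}]$ is connected, and $T'\to T$ since $T$ is normal. This contradicts compatibility up to exchange, as $T'$ appears before $T$. It also contradicts local compatibility, as a normal edge gives a descent. So $\gamma$ has no descent, and it is the first chain of $\Pi_\nu$. This determines $T$.
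\end{proof}

\begin{thm}\label{main}
For a basic-set operad $\tPc$, the following are equivalent.
\begin{enumerate}
\item[(a)] The operad $\Pc$ has a PBW basis.
\item[(b)] The posets $\Pi_\nu$ have a grouped and locally compatible family of shellings.
\item[(c)] The posets $\Pi_\nu$ have a family of shellings compatible up to exchange.
\end{enumerate}
The normal monomials of a family as in (b) or (c) form a PBW basis, and every PBW basis arises in this way. In (b), one can moreover require that isomorphisms between connected intervals of any length preserve descents.
\end{thm}

\begin{proof}
Assume (a), and let $N$ be the choice of the basis. The family of Proposition \ref{construct} is grouped, and its choice is $N$. By Lemma \ref{inorder}, the descents inside a connected interval depend only on the type of the part of the chain in that interval. This gives (b) and the last assertion.

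We saw after Definition \ref{compat} that (b) implies (c).

Assume (c). Each rewriting leads to a monomial which appears earlier, so $\to$ has no cycle. By Lemmas \ref{unique} and \ref{rew}, the normal monomials form a PBW basis.
\end{proof}

\subsection{Consequences}

\begin{cor}
If $\Pc$ has a PBW basis, every $\Pi_\nu$ is shellable. For $\nu$ of weight $d\ge2$, the proper part of $\Pi_\nu$ is homotopy equivalent to a wedge of $(d-2)$-spheres, one for each monomial of value $\nu$ with no normal edge.
\end{cor}

\begin{proof}
In a shelling, the spheres correspond to the chains having a descent at every position \cite{BW2}. In Proposition \ref{construct}, such a chain lists the vertices of $T$ in decreasing order. By Lemma \ref{inorder}, this list is a levelling exactly when $T$ has no normal edge.
\end{proof}

In the next two corollaries, local compatibility alone suffices. The first concerns the dual posets, whose order is the one originally used in \cite{Val}. Its proof adapts the argument of \cite[Lemma 3.6]{BDH} to chains read from the top.

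\begin{cor}\label{dual}
Suppose that the dual of each $\Pi_\nu$ has a CL-labelling, and that isomorphisms between connected intervals of length two preserve increasing chains, whatever the roots. Then $\Pc$ has a PBW basis.
\end{cor}

\begin{proof}
We check that the lexicographic shellings are compatible up to exchange. Let $T\to T'$ rewrite the edge from $u$ to its parent $v$. Let $\gamma$ be the first levelling of $T$, and let $\pi_j\prec\pi_{j+1}$ be its step $v$. Move $u$ to the position just before $v$. The new chain $\gamma_1$ still contains $\pi_j,\dots,\pi_d$, so it has the labels of $\gamma$ from the top down to $\pi_j$.

Rewriting the edge in $\gamma_1$ gives a levelling $\gamma'$ of $T'$, which differs from $\gamma_1$ only at $\pi_j$. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be the labels of $\gamma_1$ and $\gamma'$ in this interval of length two, read downwards. The second pair is increasing and lexicographically smaller than the first. If $\alpha'=\alpha$, then $\alpha<\beta'<\beta$ and both pairs are increasing, which is impossible. Hence $\alpha'<\alpha$, and $\gamma'$ precedes $\gamma$.
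\end{proof}

Call a quadratic monomial \emph{left} if the child lies on the first input of the parent.

\begin{cor}\label{left}
Consider a locally compatible family of shellings. Suppose that all normal quadratic monomials are left, or that all the non-normal ones are. Then the normal monomials form a PBW basis. In particular, a basic-set associative algebra has a PBW basis if and only if it has a locally compatible family of shellings.
\end{cor}

\begin{proof}
By Lemmas \ref{rew} and \ref{unique}, it suffices to exclude cycles. Take a cycle of least weight. Call \emph{spine} of a monomial the path from its least leaf to its root. Rewriting never shortens the spine under the first hypothesis, and never lengthens it under the second. Its length is therefore constant along the cycle. So each rewriting whose parent vertex is on the spine replaces a left monomial by a left monomial, and preserves the subtrees hanging from the spine.

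By minimality, these subtrees are never rewritten. They are even leaves, since replacing each of them by its least leaf gives a cycle again. Every monomial in the cycle is thus a path, with only one levelling. By local compatibility, each rewriting leads to an earlier chain, which is absurd.

For an algebra all quadratic monomials are left, and the converse is part of Theorem \ref{main}.
\end{proof}

\subsection{Example: the commutative operad}\label{sec:com}
In the partition lattices, label the merging of two blocks $I$ and $J$ by $\max(\min I,\min J)$ \cite{Bj}. This EL-labelling gives a fully compatible family, with $N=\{\mu(\mu(1,2),3)\}$. Corollary \ref{left} yields the PBW basis of left combs. It applies in the same way to the labelling of weighted partitions used in \cite{GHQ}.

This family is not compatible up to exchange. Indeed,
\[
T=\mu(\mu(1,4),\mu(2,3))\ \to\ T'=\mu(\mu(\mu(1,4),2),3).
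\]
The levellings of $T$ have labels $(3,4,2)$ and $(4,3,2)$, while the only levelling of $T'$ has labels $(4,2,3)$. So $T$ appears before $T'$, contrary to the inequality of \cite[Lemma 3.6]{BDH}. The proof given there moves a parent to the position just after a given child, which is impossible when another child comes later. In the shelling of Proposition \ref{construct}, both levellings of $T$ come after that of $T'$.

\section{Study of full compatibility}

One might hope to characterise PBW operads by fully compatible families. We first show that such a family always gives a basis. We then show that neither implication of that characterisation holds.

\subsection{The basis of normal monomials}
Fix a fully compatible family, and suppose that some generator has arity at least $2$. Every levelled forest is then, up to type, the beginning of a maximal chain of some $\Pi_\nu$: after its steps, merge all the blocks, adding leaves if necessary. Since only types matter, we allow rational indices.

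For consecutive steps $u,v$, write $u\nearrow v$ if they do not give a descent. Call a levelled forest \emph{ascending} if all its consecutive steps are so related. By (S), each value has exactly one ascending levelled forest. In particular, for disjoint $u$ and $v$, exactly one of $u\nearrow v$ and $v\nearrow u$ holds. Also, every normal forest has an ascending levelling: fix the rest of the maximal chain and take the first levelling.

\begin{lem}\label{sep}
Let $u,v$ be consecutive steps, and let $z$ be a step disjoint from both.
\begin{enumerate}
\item[(i)] If $u\nearrow v$ and $z\nearrow u$, then $z\nearrow v$.
\item[(ii)] If $u$ is a child of $v$ along a non-normal edge and $z\nearrow v$, then $z\nearrow u$.
\end{enumerate}
\end{lem}

\begin{proof}
If (i) fails, both $(z,u,v)$ and $(u,v,z)$ are ascending. If (ii) fails, $(u,z,v)$ is ascending, and so is a levelling of the normal forest obtained by rewriting the edge. Both cases contradict uniqueness.
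\end{proof}

\begin{prop}\label{basis}
For any fully compatible family of shellings, the normal monomials form a basis of $\Pc$.
\end{prop}

\begin{proof}
Corollary \ref{left} covers the case where all generators are unary. In the other case, by Lemma \ref{unique}, it suffices to show that the first chain $(v_1,\dots,v_d)$ of $\Pi_\nu$ has a normal monomial. Suppose that $v_i$ is a child of $v_j$ along a non-normal edge. The chain is ascending, so $j>i+1$, and $v_i$ and $v_{i+1}$ are disjoint.

Let $z_\pm$ be the step $v_i$ with all its indices shifted by $\pm\frac12$. The pairs $(z_+,v_i)$ and $(v_i,z_-)$ have the same type. Hence $v_i\nearrow z$ for some $z\in\{z_+,z_-\}$. The pair $(z,v_{i+1})$ has the type of $(v_i,v_{i+1})$, so $z\nearrow v_{i+1}$. Repeated use of (i) gives $z\nearrow v_j$. Then (ii) gives $z\nearrow v_i$, a contradiction.
\end{proof}

Thus the only part of Definition \ref{pbw} which can fail is the existence of the order.

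\subsection{First counter-example: full compatibility is not necessary}

\begin{prop}
The operad with four commutative binary generators $p,q,q',r$ and the relation $p(x_1,q(x_2,x_3))=p(x_1,q'(x_2,x_3))$ is basic-set and has a PBW basis. It has no fully compatible family of shellings.
\end{prop}

\begin{proof}
Each value has a unique monomial in which no child of a vertex $p$ is labelled $q'$. Grafting such monomials can only change the labels of the roots of the grafted trees, so the operad is basic-set. Rewriting towards them lowers the number of vertices $q'$, so they form a PBW basis by Lemma \ref{rew}.

Suppose that a fully compatible family exists. By symmetry, we may assume that $p(1,q(2,3))$ is not normal. Every quadratic monomial involving $r$ is normal, being the only one of its value. Write $g_{ij}$ for the step $(g;i<j)$, and let $z=q_{34}$. Lemma \ref{sep} gives
\[
z\nearrow q_{12}\ \Rightarrow\ z\nearrow r_{16}\ \Rightarrow\ z\nearrow p_{15}\ \Rightarrow\ z\nearrow q_{56}\ \Rightarrow\ z\nearrow r_{15}\ \Rightarrow\ z\nearrow q_{12},
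\]
where the third implication uses (ii) and the others use (i). So $q_{34}\nearrow q_{12}$ is equivalent to $q_{34}\nearrow q_{56}$, which has the type of $q_{12}\nearrow q_{34}$. But exactly one of $q_{34}\nearrow q_{12}$ and $q_{12}\nearrow q_{34}$ holds.
\end{proof}

\subsection{Second counter-example: full compatibility is not sufficient}
We define a quadratic set operad $\tQc$, with linearisation $\Qc$. Take unary generators $a,b,c,e$ and binary generators $A,Y$, with \emph{heights}
\[
h(a)=h(b)=1,\qquad h(c)=2,\qquad h(e)=h(A)=h(Y)=3.
\]
Put $H=\{a,b,c,e,A,Y\}$ and $H_3=\{e,A,Y\}$. The other generators have height $0$. They are a twin $\bar z$ of each $z\in H$, of the same arity, two unary generators $t,w$, and three binary generators $B,Z_+,Z_-$. The generators $Z_\pm$ are commutative. The other binary generators have no symmetry, and their transposes have the same height. In this subsection, first and second inputs refer to the order in which the arguments are written.

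Call an edge \emph{good} if the child has smaller height than the parent, or if both have the same even height. Call it \emph{bad} otherwise. So the bad children are those in $H$ for a parent of height $0$ or $1$, and those in $H_3$ for a parent of height $2$ or $3$. A monomial or a forest is good if all its edges are.

The relations of $\tQc$ identify each bad quadratic monomial with a good one. There are seven special rules:
\[
\begin{array}{ll@{\qquad}ll}
\text{(R1)}& e\,Y(x,y)\to\bar A(tx,y), & \text{(R5)}& B(cx,y)\to Y(by,x),\\
\text{(R2)}& \bar e\,Y(x,y)\to A(tx,y), & \text{(R6)}& \bar A(cx,y)\to w\,Z_+(x,y),\\
\text{(R3)}& \bar A(x,ay)\to e\,B(x,y), & \text{(R7)}& Z_\pm(x,ay)\to Z_\mp(x,\bar ay).\\
\text{(R4)}& t\,b\,x\to c\,a\,x, &&
\end{array}
\]
In every other bad quadratic monomial, the child $z$ is \emph{lowered}, that is, replaced by $\bar z$. All rules hold for every labelling of the leaves. The good quadratic monomials form a choice.

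The rules are designed so that
\begin{multline}\label{cycle}
eY(bx,ay)\xrightarrow{\text{R1}}\bar A(tbx,ay)\xrightarrow{\text{R3}}eB(tbx,y)\\
\xrightarrow{\text{R4}}eB(cax,y)\xrightarrow{\text{R5}}eY(by,ax).
\end{multline}
This sequence interchanges $x$ and $y$, so performing it twice gives a cycle.

If the $i$-th step of a levelled forest is $v=(g;m_1<\dots<m_r)$, we give it the label
\[
\ell(v)=\bigl(h(g),\ (-1)^{h(g)+1}m_1,\ (-1)^{h(g)}i,\ \delta\bigr)\in\mathbb Z^4,
\]
where $\delta=1$ if $g=b$ and $\delta=0$ otherwise. We order $\mathbb Z^4$ lexicographically. A child comes before its parent, and its index $m_1$ is at least that of the parent. Therefore \emph{a child has a smaller label than its parent exactly when the edge is good}.

If the $i$-th label exceeds the next one, a \emph{move} at $i$ exchanges the two steps when they are disjoint, and applies the rule of their edge otherwise. It keeps the earlier labels and lowers the $i$-th one. For an exchange, this holds because disjoint steps are compared by their first two coordinates. For a rule, the height of the child drops, except in (R4), where $\delta$ drops. So every sequence of moves terminates, and it can be continued until the labels increase.

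\begin{lem}\label{conv}
Each value has exactly one levelled forest with increasing labels, and exactly one good forest.
\end{lem}

\begin{proof}
\emph{Rewriting terminates in weight $3$.} In this weight, each edge joins consecutive steps in exactly one levelling, and a rewriting is a move between such levellings. The edge it creates is good, so the next rewriting uses the other edge. If the monomial is a path, this requires no change of levelling. Otherwise the root $v$ has a good child $u$ and a bad child $z$, and we have reached the levelling $(z,u,v)$. Since $\ell(z)>\ell(v)>\ell(u)$, a move leads to $(u,z,v)$. Thus an infinite sequence of rewritings would give an infinite sequence of moves.

\emph{Rewriting is locally confluent in weight $3$.} The generators which are lowered at a given input are listed below.
\[
\begin{array}{l|l}
\text{input}&\text{lowered generators}\\ \hline
\text{input of }t& H\setminus\{b\}\\
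\text{first input of }\bar A\text{ or of }B& H\setminus\{c\}\\
\text{second input of }\bar A,\text{ inputs of }Z_\pm& H\setminus\{a\}\\
\text{input of }\bar e& H\setminus\{Y\}\\
\text{input of }e& H_3\setminus\{Y\}\\
\text{other inputs of vertices of height }0\text{ or }1& H\\
\text{other inputs of vertices of height }2\text{ or }3& H_3
\end{array}
\]
The table shows that, for every rule $L\to R$, special or not, a generator $z$ which is lowered at a leaf of $L$ is also lowered at the same leaf of $R$. The two rewritings of $L\circ z$ then meet at $R\circ\bar z$.

The remaining monomials with two bad edges have either two special edges at the root, or a special edge whose parent is a non-root vertex in $H$. There are three cases.
\begin{itemize}
\item Both rewritings of $Z_\pm(ax,ay)$ lead to $Z_\pm(\bar ax,\bar ay)$.
\item The monomial $\bar A(cx,ay)$ gives $wZ_+(x,ay)$ by (R6). By (R3) it gives
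\[
eB(cx,y)\to eY(by,x)\to\bar A(tby,x)\to\bar A(cay,x)\to wZ_+(ay,x),
\]
which is the same monomial.
\item Let $eY(x,y)$ be grafted on a generator $g$. Rule (R1) gives $g\circ\bar A(tx,y)$. Lowering $e$ gives $g\circ\bar eY(x,y)\to g\circ A(tx,y)\to g\circ\bar A(tx,y)$.
\end{itemize}
By Newman's lemma \cite{New}, a terminating and locally confluent relation has one irreducible element in each equivalence class. So each value of weight at most $3$ has a unique good monomial.

\emph{Arbitrary weight.} A levelled forest with increasing labels is good. Conversely, a good forest has an increasing levelling, reached by exchange moves. This levelling is unique, because two vertices, neither an ancestor of the other, are compared by the first two coordinates of their labels.

Moves at non-adjacent positions commute. Moves at adjacent positions take place within three consecutive steps. Continue each of them until these three steps are increasing. The results agree, by the case of weight at most $3$. Newman's lemma therefore applies to moves. Finally, two levelled forests of the same value are connected by moves and their inverses, since every edge can be made consecutive by exchanges.
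\end{proof}

\begin{lem}\label{basic}
The operad $\tQc$ is basic-set.
\end{lem}

\begin{proof}
It suffices to show that grafting a fixed generator $z$ on a fixed leaf $\square$ is injective. Let $T$ be good, and let $T^*$ be the good monomial with the value of the result. Denote the new leaves by $x$, or by $x,y$. We must recover $T$ from $T^*$.

If the new edge is not special, $T^*$ is $T$ with $z$ or $\bar z$ grafted on it. The special cases for $z=Y,a,c$ are listed below. Here $C$ is a possibly empty context and $C'$ is a non-empty one. Since $T$ is good, a vertex $e$ can only be its root, and the subtree $S$ is a leaf or has a root of height $0$.
\[
\begin{array}{c|l|l}
z&T&T^*\\ \hline
Y& e\,\square& \bar A(tx,y)\\
 & \bar e\,\square& A(tx,y)\\
 & C'[\bar e\,\square]& C'[\bar A(tx,y)]\\ \hline
a& \bar A(S,\square)& eB(S,x)\\
 & C'[\bar A(S,\square)]& C'[\bar eB(S,x)]\\
 & C[Z_\pm(S,\square)]& C[Z_\mp(S,\bar ax)]\\ \hline
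c& C[\bar A(\square,S)]& C[wZ_+(x,S)]\\
 & B(\square,S)& Y(bS,x)\\
 & eB(\square,S)& wZ_-(\bar aS,x)\\
 & \bar eB(\square,S)& A(caS,x)\\
 & C'[\bar eB(\square,S)]& C'[wZ_-(\bar aS,x)]\\
 & C'[B(\square,S)],\ \text{parent of $B$ not $e$ or $\bar e$}& C'[\bar Y(\bar bS,x)]
\end{array}
\]
For each $z$, the monomials in the last column are pairwise distinct and determine $T$. They do not arise from non-special edges: either $x$ is attached to a vertex other than $z$ and $\bar z$, or it is attached to a vertex $\bar a$ whose parent is $Z_\pm$. This settles $z=Y,a,c$.

The only other special case is $z=b$ with $T=C[t\,\square]$. By (R4), $T^*$ is then obtained from $C$ by grafting $c$ and then $a$. It determines $C$, by the previous cases. Its leaf $x$ is attached to $a$, $\bar a$ or $B$, so it does not arise from a non-special edge.
\end{proof}

\begin{thm}\label{counter}
The partition posets of the quadratic basic-set operad $\tQc$ have EL-labellings, with totally ordered labels, such that every isomorphism of intervals induces an order-preserving bijection on labels. Nevertheless, $\Qc$ has no PBW basis on its generators.
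\end{thm}

\begin{proof}
Label a covering relation by $\ell$, taking for $i$ the total weight of its upper element. Comparisons between labels are unaffected by an increasing relabelling of the indices and by a common shift of the numbers $i$. This proves the claim on isomorphisms. By Lemmas \ref{conv} and \ref{basic}, every interval has a unique increasing maximal chain. Every other maximal chain leads to it by moves, and so is lexicographically larger. Thus $\ell$ is an EL-labelling.

Suppose that $\Bc$ is a PBW basis, for any choice. A good quadratic monomial which is not the right side of a rule is the only one of its value, so it lies in $\Bc$. This applies to $wt$, $wB$ and $\bar eB$. It also applies to $z\circ c$ and $z\circ\bar c$, for $z\in\{c,e,A,Y\}$ and any input. The next three arguments hold for either order of the leaves.

First, let $z\in\{c,e,A,Y\}$. If $wz\in\Bc$, grafting $c$ or $\bar c$ on the last input of $z$ gives two elements of $\Bc$. They have the same value, because $wz=w\bar z$ in $\tQc$ and $c$ is lowered at the last input of $\bar z$. Hence $wz\notin\Bc$. The only other monomial of this value is $w\bar z$, so $w\bar z\in\Bc$.

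Second, $eY(x,y)\notin\Bc$. Otherwise $\Bc$ would contain $eY(x,cy)$ and $eY(x,\bar cy)$, which both have the value of $\bar A(tx,\bar cy)$.

Third, let $L\to z\circ u$ be one of (R3), (R4), (R5), so that $(z,u)$ is $(e,B)$, $(c,a)$ or $(Y,b)$. Suppose that $L\in\Bc$. The root of $L$ is $\bar A$, $t$ or $B$, so $wL\in\Bc$. Let $M\in\Bc$ have the value of $\bar z\circ u$. It is $\bar z\circ u$, or $\bar z\circ\bar u$ when $u\in\{a,b\}$. Its root is $\bar z$, so $wM\in\Bc$. But $wL$ and $wM$ are distinct monomials of the same value. Hence $L\notin\Bc$.

The two sides of each of (R1), (R3), (R4), (R5) are the only monomials of their value. We have shown that the left sides are not in $\Bc$, so these four rules are rewritings for the choice of $\Bc$. Then \eqref{cycle} gives a cycle, contradicting Lemma \ref{rew}.
\end{proof}

In particular, the word ``grouped'' cannot be removed from Theorem \ref{main}(b), even if local compatibility is strengthened to full compatibility and the shellings are required to be lexicographic.

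\end{document}
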